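\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\HC}{\mathcal{H}_n}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title[Frobenius isomorphism for Hecke algebras]
{A direct proof of the Frobenius isomorphism for the centers of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

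\begin{abstract}
Wan and Wang proved that the centers of the type $A$ Hecke algebras,
multiplied by means of the relative norm, form an algebra which a deformed
Frobenius map identifies with the ring of symmetric functions. We give a short
proof, in which the map is written as a generating series and its
multiplicativity is read off from the diagonal of one matrix. The proof needs
no auxiliary basis of the center and no character theory. The images of the
bases of Jones and Lascoux, the images of the central idempotents, and Ram's
character formula are then deduced.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Frobenius \cite{Fro}, central elements of the symmetric
group algebras have been studied by converting them into symmetric functions.
The conversion is useful because it turns induction into multiplication. One
proves this by a direct computation, before anything is known about the
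irreducible characters, and the characters are determined afterwards
(cf.\ \cite[I.7]{Mac}).

For the Hecke algebra $\HC$ of the symmetric group $\mf S_n$, the role of the
class sums is taken by the Geck--Rouquier basis $\{f_\la^*\}$ of the center
$\mc Z(\HC)$ \cite{GR}. Other bases were obtained from relative norms by Jones
\cite{Jo} and Lascoux \cite{La}, and were expanded in the $f^*_\la$ in
\cite{FJ, La}. Wan and Wang \cite{WW} used the relative norm to define a
product $\circ$ on $\mc Z=\bigoplus_{n\ge0}\mc Z(\HC)$. Their main theorem
asserts that
$$
\Psi:\mc Z\longrightarrow\La_v,\qquad
f^*_\la\mapsto (v-1)^{\ell(\la)}m_\la\Big(\frac{x}{v-1}\Big),
$$
is an isomorphism of graded algebras onto the ring of symmetric functions over
$\C(v)$. They also found the images of the norm bases and of the central
idempotents. See \cite{FLS} for a recent application.

Our purpose is to prove these results, namely
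\cite[Theorems 3.5, 3.9 and 4.6]{WW}, in the classical order: multiplicativity
comes first, by a direct computation, and the rest is derived from it.

The argument runs as follows. For a weak composition $\ga$ of $n$, let
$U_\ga\in\HC$ be the product of the generators of the corresponding parabolic
subalgebra, multiplied by $(v-1)^{\ell(\ga)}$. Up to the substitution
$x\mapsto x/(v-1)$, the map $\Psi$ is the generating series
$z\mapsto\sum_\ga\tau(zU_\ga)x^\ga$, where $\tau$ is the canonical trace. The
theorem thus amounts to the identity
\begin{equation}\label{eq:intro}
\tau\big((z\circ z')U_\ga\big)=\sum_{\al+\be=\ga}\tau(zU_\al)\,\tau(z'U_\be).
\end{equation}
The left side depends only on the diagonal of the matrix by which $U_\ga$ acts
on the free right $\mc H_m\otimes\mc H_n$-module $\mc H_{m+n}$. As no generator
is repeated in $U_\ga$, this diagonal is the product of the diagonals of the
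factors, and its nonzero entries are exactly the $U_\al\otimes U_\be$ with
$\al+\be=\ga$.

In comparison, the proof in \cite{WW} passes through the auxiliary elements
$\mc N_\la(1)$. It quotes \cite[Theorems 6 and 7]{La}, where their
coefficients are expressed as numbers of permutations with prescribed recoils,
then as numbers of $0$-$1$ matrices, and then as entries of the invertible
transition matrix from elementary to monomial symmetric functions. Together
with Jones's results on centrality and transitivity of norms, this shows that
$\mc Z$ is a polynomial algebra, and multiplicativity is finally checked on
monomials in the generators. A second route, discussed in the introduction of
\cite{WW}, starts from Ram's character formula \cite{Ram} and the
decomposition of induced characters. Our proof of the isomorphism uses none of
these results. Beyond the standard basis and trace of $\HC$, it quotes only
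the existence of the basis $\{f_\la^*\}$, which is needed to state the theorem.

The ingredients have precedents. That a product of distinct generators has an
easily computed diagonal was used by Ram \cite{Ram} on tensor space, by Lascoux
\cite[Lemma~4]{La} on the regular representation (as the first step towards
the theorems just cited), and by Konvalinka \cite[Theorem~2.2]{Ko} on modules
induced from trivial and sign characters. These computations are the closest
to ours. The difference is that we keep the matrix entries in
$\mc H_m\otimes\mc H_n$. This treats all $z$ and $z'$ at once and leaves
nothing to enumerate. A formula shaped like our Proposition~\ref{prop:diag}
describes Turaev's coproduct on the skein algebra of the annulus \cite{Tu};
see \cite{GG} for the relation of that coproduct to parabolic restriction.
Lemma~\ref{lem:norm} and Proposition~\ref{prop:ind} are instances of the
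general relation between relative traces and induction for symmetric algebras
(cf.\ \cite{Br}), and traces attached to relative norms are studied
geometrically in \cite{TW}. We prove the instances that we need.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:Psi} contains the proof that $\Psi$ is an algebra isomorphism.
The images of the norm bases are computed in Section~\ref{sec:bases}, and those
of the central idempotents in Section~\ref{sec:char}, where Ram's formula is
recovered.

\section{Hecke algebras and class elements}\label{sec:prelim}

\subsection{The algebra $\HC$ and its trace}

Permutations are composed from right to left, $s_i=(i,i+1)$, and $\ell(w)$ is
the length of $w\in\mf S_n$. Let $v$ be an indeterminate. The Hecke algebra
$\HC$ has a $\C(v)$-basis $\{T_w\mid w\in\mf S_n\}$, and with $T_i=T_{s_i}$ its
multiplication is determined by
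\begin{equation}\label{eq:mult}
T_iT_w=
\begin{cases}
T_{s_iw},&\text{if } w^{-1}(i)<w^{-1}(i+1),\\
vT_{s_iw}+(v-1)T_w,&\text{if } w^{-1}(i)>w^{-1}(i+1).
\end{cases}
\end{equation}
Each $T_w$ is invertible, and $T_wT_\sigma=T_{w\sigma}$ whenever the lengths
add. We put $\mc H_0=\C(v)$, and we regard $\mc H_m\otimes\mc H_n$ as the
subalgebra of $\mc H_{m+n}$ generated by the $T_i$ with $i\neq m$.

Let $\tau(h)$ be the coefficient of the identity in $h\in\HC$, and set
$T_w^\vee=v^{-\ell(w)}T_{w^{-1}}$. Then $\tau$ is a trace function, that is,
$\tau(gh)=\tau(hg)$, and (cf.\ \cite[Section 8.1]{GP})
\begin{equation}\label{eq:dual}
\tau(T_w^\vee T_\sigma)=\delta_{w\sigma}.
\end{equation}
Hence each linear form $\chi$ on $\HC$ can be written as
$\chi(h)=\tau(\chi^*h)$ for a unique $\chi^*\in\HC$, and $\chi^*$ is central
exactly when $\chi$ is a trace function.

\subsection{The elements $U_\ga$ and $f_\la^*$}

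Let $\mc W_n$ be the set of weak compositions of $n$, that is, of sequences
$\ga=(\ga_1,\ga_2,\ldots)$ of nonnegative integers with sum $n$, and let
$\mc P_n\subset\mc W_n$ be the set of partitions. Write $\ell(\ga)$ for the
number of nonzero parts. A weak composition $\ga$ cuts $\{1,\ldots,n\}$ into
consecutive, possibly empty, \emph{blocks} of sizes $\ga_1,\ga_2,\ldots$. Let
$I(\ga)$ be the set of the $n-\ell(\ga)$ indices $i$ for which $i$ and $i+1$
lie in the same block. Taking products in increasing order of $i$, we set
$$
w_\ga=\prod_{i\in I(\ga)}s_i,\qquad
U_\ga=(v-1)^{\ell(\ga)}\,T_{w_\ga}=(v-1)^{\ell(\ga)}\prod_{i\in I(\ga)}T_i .
$$

The images of the $T_{w_\mu}$, $\mu\in\mc P_n$, form a basis of
$\HC/[\HC,\HC]$ \cite[Section 8.2]{GP}. The Geck--Rouquier basis
$\{f_\la^*\mid\la\in\mc P_n\}$ of $\mc Z(\HC)$ is by definition the dual basis
\cite{GR}:
\begin{equation}\label{eq:GR}
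\tau(f_\la^*\,T_{w_\mu})=\delta_{\la\mu},\qquad\text{for }\la,\mu\in\mc P_n.
\end{equation}
We include the proof of the following well-known fact.

\begin{lemma}\label{lem:sym}
For $z\in\mc Z(\HC)$, the scalar $\tau(zU_\ga)$ does not depend on the order of
the parts of $\ga$.
\end{lemma}

\begin{proof}
Define $d\in\mf S_{a+b}$ by $d(j)=j+b$ for $j\le a$ and $d(j)=j-a$ for $j>a$.
For $j\ne a$, the element $ds_j=s_{d(j)}d$ is longer than $d$, so
$T_dT_j=T_{d(j)}T_d$. Thus $T_d$ conjugates $U_{(a,b)}$ to $U_{(b,a)}$. Applied
to two adjacent blocks, this shows that exchanging adjacent parts of $\ga$
replaces $U_\ga$ by a conjugate.
\end{proof}

\section{The Frobenius isomorphism $\Psi$}\label{sec:Psi}

\subsection{The product $\circ$}

Fix $m,n\ge0$, and write $\mc B=\mc H_m\otimes\mc H_n\subset\mc H_{m+n}$. The
restriction of $\tau$ to $\mc B$ is $\tau\otimes\tau$. Let $\mc D$ be the set
of permutations in $\mf S_{m+n}$ that increase on $\{1,\ldots,m\}$ and on
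$\{m+1,\ldots,m+n\}$. The product of \cite{WW} is the relative norm
$$
z\circ z'=\sum_{d\in\mc D}T_d\,(z\otimes z')\,T_d^\vee,
\qquad\text{for } z\in\mc Z(\mc H_m),\ z'\in\mc Z(\HC).
$$

Every element of $\mf S_{m+n}$ is uniquely a product $d\sigma$ with $d\in\mc D$
and $\sigma\in\mf S_m\times\mf S_n$, and the lengths add. So
$\{T_d\mid d\in\mc D\}$ is a basis of $\mc H_{m+n}$ as a right $\mc B$-module.
Left multiplication by $h\in\mc H_{m+n}$ has a matrix $(h_{cd})$ with entries
in $\mc B$:
$$
hT_d=\sum_{c\in\mc D}T_c\,h_{cd},\qquad
(gh)_{ed}=\sum_{c\in\mc D}g_{ec}h_{cd}.
$$

\begin{lemma}\label{lem:norm}
Let $z\in\mc Z(\mc H_m)$ and $z'\in\mc Z(\HC)$. Then
\begin{equation}\label{eq:norm}
\tau\big((z\circ z')h\big)=\sum_{d\in\mc D}\tau\big((z\otimes z')h_{dd}\big),
\qquad\text{for }h\in\mc H_{m+n}.
\end{equation}
In particular, $z\circ z'$ is central.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $\tau(T_d^\vee T_c\,a)=\delta_{cd}\tau(a)$ for
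$c,d\in\mc D$ and $a\in\mc B$. With $b=z\otimes z'$, we get
$$
\tau(T_d\,b\,T_d^\vee h)=\tau(T_d^\vee\,hT_d\,b)=\tau(h_{dd}\,b),
$$
and summing over $d$ gives \eqref{eq:norm}. Since $b$ is central in $\mc B$,
the expression $\tau((z\circ z')gh)=\sum_{c,d}\tau(b\,g_{dc}h_{cd})$ is
symmetric in $g$ and $h$. Hence $z\circ z'$ is central.
\end{proof}

\subsection{The diagonal of $U_\ga$}

\begin{proposition}\label{prop:diag}
For $\ga\in\mc W_{m+n}$, we have
$$
\sum_{d\in\mc D}(U_\ga)_{dd}
=\sum_{\substack{\al\in\mc W_m,\ \be\in\mc W_n\\ \al+\be=\ga}}U_\al\otimes U_\be .
$$
\end{proposition}

\begin{proof}
Encode $d\in\mc D$ by coloring the points $d(1),\ldots,d(m)$ white and the
other $n$ points black. Then $d^{-1}$ sends the $j$th white point to $j$ and
the $j$th black point to $m+j$. If $i$ and $i+1$ have the same color, then
$s_id=ds_{d^{-1}(i)}$ with $s_{d^{-1}(i)}\in\mf S_m\times\mf S_n$. If not, then
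$s_id\in\mc D$. (This is Deodhar's lemma in the present case.) So
\eqref{eq:mult} reads
\begin{equation}\label{eq:three}
T_iT_d=
\begin{cases}
T_d\,T_{d^{-1}(i)},&\text{if $i$ and $i+1$ have the same color},\\
T_{s_id},&\text{if $i$ is white and $i+1$ is black},\\
vT_{s_id}+(v-1)T_d,&\text{if $i$ is black and $i+1$ is white},
\end{cases}
\end{equation}
and $(T_i)_{dd}$ equals $T_{d^{-1}(i)}$, $0$ and $v-1$ in the respective cases.

The off-diagonal entries of $T_i$ lead from $d$ to $s_id$. A nonempty product
$s_{i_1}\cdots s_{i_r}$ with $i_1<\cdots<i_r$ moves $i_1$, so it is not the
identity. Hence, when the matrices of the factors of $U_\ga$ are multiplied, a
term that uses an off-diagonal entry cannot lead from $d$ back to $d$. That is,
$$
(U_\ga)_{dd}=(v-1)^{\ell(\ga)}\prod_{i\in I(\ga)}(T_i)_{dd}.
$$

This product vanishes unless, for every $k$, the $k$th block of $\ga$ consists
of some number $\be_k$ of black points followed by some number $\al_k$ of white
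points. There is exactly one such $d$ for each pair
$(\al,\be)\in\mc W_m\times\mc W_n$ with $\al+\be=\ga$. For this $d$, the white
pairs $(i,i+1)$ contribute $T_{w_\al}\otimes1$, the black pairs contribute
$1\otimes T_{w_\be}$, and factors of the two kinds commute. Each of the
$\ell(\al)+\ell(\be)-\ell(\ga)$ blocks that contain both colors contributes one
factor $v-1$. Therefore $(U_\ga)_{dd}=U_\al\otimes U_\be$.
\end{proof}

\begin{example}
Let $m=4$, $n=3$ and $\ga=(4,3)$. For the coloring
$\mathsf{bbww}\,|\,\mathsf{bww}$, the values of $d^{-1}$ are $5,6,1,2,7,3,4$,
and
$$
(U_\ga)_{dd}=(v-1)^2\cdot T_5\,(v-1)\,T_1\cdot(v-1)\,T_3
=U_{(2,2)}\otimes U_{(2,1)}.
$$
\end{example}

\subsection{The isomorphism theorem}

Let $\La_v$ be the ring of symmetric functions in $x_1,x_2,\ldots$ over
$\C(v)$, with its bases $m_\la,e_\la,h_\la,p_\la,s_\la$ as in \cite{Mac}. Let
$\pi$ be the graded $\C(v)$-algebra automorphism of $\La_v$ given by
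$\pi(p_k)=p_k/(v^k-1)$. In $\la$-ring notation, $\pi(f)=f(\frac{x}{v-1})$ and
$\pi^{-1}(f)=f((v-1)x)$.

\begin{definition}[\cite{WW}]
The Frobenius map is the linear map $\Psi$ from
$\mc Z=\bigoplus_{n\geq0}\mc Z(\HC)$ to $\La_v$ such that, for every partition
$\la$,
$$
\Psi(f_\la^*)=(v-1)^{\ell(\la)}m_\la\Big(\frac{x}{v-1}\Big).
$$
\end{definition}

\begin{theorem}\label{thm:main}
The map $\Psi:(\mc Z,\circ)\rightarrow\La_v$ is an isomorphism of graded
algebras. In particular, $\circ$ is commutative and associative.
\end{theorem}

\begin{proof}
Write $x^\ga=x_1^{\ga_1}x_2^{\ga_2}\cdots$, and define a linear map $\Phi$ on
$\mc Z$ by
\begin{equation}\label{eq:Phi}
\Phi(z)=\sum_{\ga\in\mc W_n}\tau(zU_\ga)\,x^\ga,
\qquad\text{for }z\in\mc Z(\HC).
\end{equation}
By \eqref{eq:GR} and Lemma~\ref{lem:sym},
$\Phi(f_\la^*)=(v-1)^{\ell(\la)}m_\la$. So $\Phi$ is a graded linear bijection
onto $\La_v$, and $\Psi=\pi\Phi$. For $z\in\mc Z(\mc H_m)$ and
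$z'\in\mc Z(\HC)$, Lemma~\ref{lem:norm} and Proposition~\ref{prop:diag} give
\eqref{eq:intro}, and hence
\[
\Phi(z\circ z')
=\sum_{\al\in\mc W_m,\ \be\in\mc W_n}\tau(zU_\al)\,\tau(z'U_\be)\,x^{\al+\be}
=\Phi(z)\Phi(z').\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:poly}
Let $1_n$ be the identity element of $\HC$. Then $\Phi(1_n)=(v-1)^ne_n$, and
$\mc Z$ is the polynomial algebra on $1_1,1_2,\ldots$.
\end{corollary}

\begin{proof}
For $\ga\in\mc W_n$, the scalar $\tau(U_\ga)$ is $(v-1)^n$ if all parts of
$\ga$ are at most $1$, and is $0$ otherwise. This proves the formula. The
second claim follows because $\La_v$ is the polynomial algebra on
$e_1,e_2,\ldots$.
\end{proof}

\section{Images of the norm bases}\label{sec:bases}

\subsection{Norms as products}

For $\la=(\la_1,\ldots,\la_\ell)\in\mc P_n$, let $\mc D_\la$ be the set of
permutations that increase on each block of $\la$. The relative norm of
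$h\in\mc H_\la=\mc H_{\la_1}\otimes\cdots\otimes\mc H_{\la_\ell}$ is
$$
\mc N_\la(h)=\sum_{w\in\mc D_\la}T_w\,h\,T_w^\vee .
$$
Thus $\mc N_{(n)}(1)=1_n$. The next lemma is the transitivity of norms
\cite{Jo}. It serves here only to translate notation.

\begin{lemma}\label{lem:trans}
If $z_i\in\mc Z(\mc H_{\la_i})$ for $1\le i\le\ell$, then
$\mc N_\la(z_1\otimes\cdots\otimes z_\ell)=z_1\circ\cdots\circ z_\ell$.
\end{lemma}

\begin{proof}
Let $\mu=(\la_1,\ldots,\la_{\ell-1})$, and factor $w\in\mf S_n$ as $d\sigma$
with respect to $\mf S_{n-\la_\ell}\times\mf S_{\la_\ell}$. Since $d$ increases
on its two blocks, $w\in\mc D_\la$ if and only if
$\sigma\in\mc D_\mu\times\{1\}$. As $T_w=T_dT_\sigma$ and
$T_w^\vee=T_\sigma^\vee T_d^\vee$, the left side equals
$\mc N_\mu(z_1\otimes\cdots\otimes z_{\ell-1})\circ z_\ell$. Now use induction
on $\ell$.
\end{proof}

\subsection{The bases of Jones and Lascoux}

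Let $w^0_\la$ be the longest element of the Young subgroup $\mf S_\la$. In the
notation of \cite{WW}, set
$$
\widetilde T^2_{w^0_\la}=v^{-\ell(w^0_\la)}T_{w^0_\la}^2,\qquad
F_\la=f^*_{(\la_1)}\otimes\cdots\otimes f^*_{(\la_\ell)}.
$$

\begin{theorem}\label{thm:bases}
For $\la\in\mc P_n$, we have
\begin{align*}
\Psi(\mc N_\la(1))&=(v-1)^n\,e_\la\Big(\frac{x}{v-1}\Big),\\
\Psi(\mc N_\la(\widetilde T^2_{w^0_\la}))&=(v-1)^n\,h_\la\Big(\frac{x}{v-1}\Big),\\
\Psi(\mc N_\la(F_\la))&=(v-1)^{\ell(\la)}\,p_\la\Big(\frac{x}{v-1}\Big).
\end{align*}
In particular, each of the three families is a basis of $\mc Z(\HC)$.
\end{theorem}

\begin{proof}
Let $w_0$ be the longest element of $\mf S_n$. Since $s_iw_0=w_0s_{n-i}$, we
have $T_iT_{w_0}=T_iT_{s_iw_0}T_{n-i}=T_{w_0}T_{n-i}$, so $T_{w_0}^2$ is
central. Thus $1$, $\widetilde T^2_{w^0_\la}$ and $F_\la$ are tensor products
of central elements. By Lemma~\ref{lem:trans} and Theorem~\ref{thm:main}, we
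may assume that $\la=(n)$.

The first formula is then Corollary~\ref{cor:poly}, and the third holds because
$m_{(n)}=p_n$. For the second, note that
$\tau(\widetilde T^2_{w_0}U_\ga)=\tau(T_{w_0}^\vee U_\ga T_{w_0})$ is the
coefficient of $T_{w_0}$ in $U_\ga T_{w_0}$. Apply the factors $T_i$ of $U_\ga$
one at a time, using \eqref{eq:mult}. As in Proposition~\ref{prop:diag}, a term
that leaves $w_0$ cannot return to it, so each of these $n-\ell(\ga)$ factors
contributes $v-1$. The coefficient is therefore $(v-1)^n$ for every
$\ga\in\mc W_n$, and $\Phi(\widetilde T^2_{w_0})=(v-1)^nh_n$.
\end{proof}

\begin{remark}
Expanding $e_\la$, $h_\la$ and $p_\la$ in the $m_\mu$ and applying $\Psi^{-1}$,
one obtains the transition matrices of \cite[Theorems 7, 10 and 12]{La}. The
first of them was the input to the proof in \cite{WW}.
\end{remark}

\section{Images of the central idempotents}\label{sec:char}

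\subsection{Induction of characters}

For characters $\chi$ of $\mc H_m$ and $\xi$ of $\HC$, let $\chi\cdot\xi$ be
the character of $\mc H_{m+n}$ induced from $\chi\otimes\xi$. The following
statement says that the map $\Theta:\chi\mapsto\chi^*$ is multiplicative. Wan
and Wang deduce it at the end of their paper, and mention in their introduction
that they know no direct proof.

\begin{proposition}\label{prop:ind}
We have $(\chi\cdot\xi)^*=\chi^*\circ\xi^*$.
\end{proposition}

\begin{proof}
Let $V$ be a $\mc B$-module with character $\chi\otimes\xi$. An element
$h\in\mc H_{m+n}$ acts on
$\mc H_{m+n}\otimes_{\mc B}V=\bigoplus_{d\in\mc D}T_d\otimes V$ by the block
matrix $(h_{cd})$. By \eqref{eq:norm}, its trace is
\[
\sum_{d}(\chi\otimes\xi)(h_{dd})
=\sum_d\tau\big((\chi^*\otimes\xi^*)h_{dd}\big)
=\tau\big((\chi^*\circ\xi^*)h\big).\qedhere
\]
\end{proof}

\subsection{Irreducible characters and Schur functions}

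We recall the standard facts by which the idempotents are defined and labelled
\cite[Chapters 7--9]{GP}. The algebra $\HC$ is split semisimple. Its
irreducible characters $\chi^\la_v$, $\la\in\mc P_n$, are labelled so that
$\chi_v^\la(T_w)$ specializes at $v=1$ to the value $\chi^\la(w)$ of the Specht
character. The Schur elements $\kappa_\la(v)$ are defined by
$\tau=\sum_\la\kappa_\la(v)^{-1}\chi_v^\la$, and the primitive central
idempotents are $\ee_v^\la=\kappa_\la(v)^{-1}(\chi_v^\la)^*$.

We also use Young's rule \cite[I.6--7]{Mac}: the permutation character of
$\mf S_n$ on $\mf S_n/\mf S_\mu$ is $\sum_\la K_{\la\mu}\chi^\la$, where the
Kostka matrix $(K_{\la\mu})$ is the invertible matrix given by
$h_\mu=\sum_\la K_{\la\mu}s_\la$. The passage from induced to irreducible
characters by means of this matrix is standard (cf.\ \cite{Ko}).

\begin{theorem}\label{thm:schur}
For $\la\in\mc P_n$, we have $\Psi((\chi_v^\la)^*)=s_\la$. Equivalently,
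$$
\Psi(\ee_v^\la)=\frac{1}{\kappa_\la(v)}\,s_\la(x).
$$
\end{theorem}

\begin{proof}
Let $\eta_n$ be the one-dimensional character $T_i\mapsto v$ of $\HC$. Then
$\eta_n(U_\ga)=(v-1)^{\ell(\ga)}v^{n-\ell(\ga)}$, so \eqref{eq:Phi} gives
$$
\sum_{n\ge0}\Phi(\eta_n^*)
=\prod_i\Big(1+\sum_{k\ge1}(v-1)v^{k-1}x_i^k\Big)
=\prod_i\frac{1-x_i}{1-vx_i}
=\exp\sum_{k\ge1}\frac{(v^k-1)p_k}{k}.
$$
Applying $\pi$ yields $\Psi(\eta_n^*)=h_n$. By Proposition~\ref{prop:ind} and
Theorem~\ref{thm:main}, the character
$\eta_\mu=\eta_{\mu_1}\cdot\eta_{\mu_2}\cdots$ satisfies
$\Psi(\eta_\mu^*)=h_\mu$ for all $\mu\in\mc P_n$.

Write $\eta_\mu=\sum_\la a_{\la\mu}\chi_v^\la$ with integers $a_{\la\mu}$. This
character is afforded by $\HC\otimes_{\mc H_\mu}\C(v)$. In the basis
$\{T_d\otimes1\mid d\in\mc D_\mu\}$, each $T_w$ acts by a matrix over $\Z[v]$,
which at $v=1$ is the permutation matrix of $w$ on $\mf S_n/\mf S_\mu$. So
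$a_{\la\mu}=K_{\la\mu}$ by Young's rule, and
$$
\sum_\la K_{\la\mu}\Psi((\chi_v^\la)^*)=h_\mu=\sum_\la K_{\la\mu}s_\la .
$$
Inverting the Kostka matrix completes the proof.
\end{proof}

\begin{corollary}[{Ram \cite[Theorem 4.14]{Ram}}]
For $\mu\in\mc P_n$, we have
$$
\frac{h_\mu((v-1)x)}{(v-1)^{\ell(\mu)}}
=\sum_{\la\in\mc P_n}\chi_v^\la(T_{w_\mu})\,s_\la(x).
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:schur} and \eqref{eq:Phi}, $\chi_v^\la(U_\mu)$ is the
coefficient of $m_\mu$ in $\pi^{-1}(s_\la)$. For the usual scalar product on
$\La_v$, the bases $\{m_\mu\}$ and $\{h_\mu\}$ are dual, and $\pi$ is
self-adjoint because it is diagonal in the orthogonal basis $\{p_\mu\}$. Hence
$$
(v-1)^{\ell(\mu)}\chi_v^\la(T_{w_\mu})
=\langle\pi^{-1}(s_\la),h_\mu\rangle=\langle s_\la,\pi^{-1}(h_\mu)\rangle .
$$
The formula follows, since the $s_\la$ are orthonormal.
\end{proof}

\end{document}
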